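\documentclass[12pt]{article}

\usepackage[reqno]{amsmath}
\usepackage{amssymb, amsthm}

\newtheoremstyle{plainsl}{\topsep}{\topsep}{\slshape}{}
  {\normalfont\bfseries}{.}{ }{}
\swapnumbers
\theoremstyle{plainsl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{An elementary proof of the Erd\H{o}s-Ko-Rado theorem for perfect
matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that an intersecting set of perfect matchings of
$K_{2k}$ has at most $(2k-3)!!$ members, with equality only when it
consists of all the perfect matchings through one edge. By exchanging
edges between two factors of a $1$-factorization, we show that any three
members of a largest set have a common edge, and the theorem follows in a
few lines. The proof covers every $k$. The only result it quotes is
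K\"onig's theorem on regular bipartite graphs.
\end{abstract}

\section{Introduction}

A set of perfect matchings of the complete graph $K_{2k}$ is intersecting
if every two of its members share an edge. The Erd\H{o}s-Ko-Rado (EKR)
theorem for perfect matchings says that the largest such sets are exactly
those formed by taking every perfect matching through a given edge. The
bound on the size comes from an easy averaging argument, and the
difficulty lies in the case of equality. In this paper we settle that case
directly. The main step is to show that any \textsl{three} members of a
largest intersecting set share an edge.

The closest earlier argument is the one given by Cameron and Ku~\cite{CK}
for permutations. They use the fact that a largest intersecting set
contains a row of every Latin square, and apply it to squares obtained by
completing two well-chosen rows and exchanging entries between them. This
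shows that the set is closed under a ``fixing'' operation, and they finish
by counting. We borrow their device, with $1$-factorizations in place of
Latin squares. What is new here is its use to obtain the property of
triples, which removes the need for both the fixing operation and the
final count.

The theorem is due to Meagher and Moura~\cite{MM}, who proved it by
counting, as the hardest case of a result on uniform partitions. The
proofs of Godsil and Meagher~\cite{GM} and of Lindzey~\cite{L} combine the
representation theory of the symmetric group with Edmonds' description of
the perfect matching polytope. Dafni, Filmus, Lifshitz, Lindzey and
Vinyals~\cite{DFLLV} treat large $k$ through the certificate complexity of
Boolean functions of low degree. Filmus and Lindzey~\cite{FL} simplify the
algebraic proof by replacing the polytope with a calculation of the
projection onto an eigenspace, but they still rely on eigenvalues of the
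perfect matching association scheme. The algebraic methods give further
information that ours does not, such as the least eigenvalue found
in~\cite{GM}. For the EKR theorem itself, the proof below needs no
eigenvalues, representations or polytopes, and no estimates of the number
of matchings that avoid given edges.

\section{Perfect matchings}

We regard a \textsl{matching} as a set of edges of $K_{2k}$, no two of
which share a vertex. It is a \textsl{perfect matching of $W$} if the set
of vertices it covers is $W$. When $W$ is not mentioned, it is the whole
vertex set. Two matchings are \textsl{disjoint} if they have no common
edge, and a set of perfect matchings is \textsl{intersecting} if no two of
its members are disjoint.

There are $(2k-1)!!=(2k-1)(2k-3)\cdots 1$ perfect matchings, where we set
$(-1)!!=1$. Those that contain an edge $e$ form an intersecting set $S_e$
of size $(2k-3)!!$. Our goal is the following result.

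\begin{theorem}\label{thm:main}
Let $k\ge1$ and let $S$ be an intersecting set of perfect matchings of
$K_{2k}$. Then $|S|\le(2k-3)!!$, and equality holds if and only if $S=S_e$
for some edge $e$.
\end{theorem}

A perfect matching is determined by any $k-1$ of its edges, so two
distinct perfect matchings share at most $k-2$ edges. In particular, if
$k\le2$, then an intersecting set has at most one member and the theorem
is immediate. From now on we assume that $k\ge3$.

The matchings that we need can all be chosen greedily.

\begin{lemma}\label{lem:avoid}
Let $M$ and $N$ be matchings, and let $W$ be a set of vertices whose size
is even and at least four. Then some perfect matching of $W$ is disjoint
from both $M$ and $N$.
\end{lemma}

\begin{proof}
Each vertex lies on at most two edges of $M\cup N$, so we can pair off
vertices of $W$ by edges outside $M\cup N$ until only four remain. These
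four vertices have three perfect matchings, and edges from different ones
share a vertex. Hence each of $M$ and $N$ meets at most one of the three,
and one is left over to finish with.
\end{proof}

\section{One-factorizations}

A \textsl{$1$-factorization} of a graph is a partition of its edges into
perfect matchings. We use the following classical theorem of
K\"onig~\cite{K}.

\begin{theorem}\label{thm:konig}
Every regular bipartite graph of positive degree has a
$1$-factorization.\qed
\end{theorem}

The next lemma is known (see Rosa and Wallis~\cite{RW} for the general
problem of completing a $1$-factorization). We include a proof, which is a
form of the usual doubling construction.

\begin{lemma}\label{lem:extend}
Any two disjoint perfect matchings of $K_{2k}$ belong to a common
$1$-factorization of $K_{2k}$.
\end{lemma}

\begin{proof}
The union of the two matchings consists of even cycles, so it is
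bipartite, with sides $X$ and $Y$ of size $k$. The other edges between $X$
and $Y$ form a regular bipartite graph of degree $k-2\ge1$. Split this
graph into perfect matchings by Theorem~\ref{thm:konig}, and let $L$ be
one of them. It is enough to partition the edges of $L$, together with the
edges inside $X$ and inside $Y$, into perfect matchings.

Label the vertices so that $L=\{x_iy_i : i\in\mathbb{Z}_k\}$, with
$x_i\in X$ and $y_i\in Y$. Give the edges $x_ix_j$ and $y_iy_j$ the colour
$i+j$ (for $i\ne j$), and give $x_iy_i$ the colour $2i$. Every colour in
$\mathbb{Z}_k$ occurs exactly once at each vertex, so the colour classes
are the required perfect matchings.
\end{proof}

\section{The clique-coclique bound}

The bound in Theorem~\ref{thm:main} is an instance of the clique-coclique
bound; see~\cite[Section~3]{GM}, and~\cite{DF} for the same argument for
permutations. We repeat the proof because we need its case of equality.

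\begin{lemma}\label{lem:bound}
If $S$ is an intersecting set of perfect matchings of $K_{2k}$, then
$|S|\le(2k-3)!!$. If equality holds, then every $1$-factorization of
$K_{2k}$ contains a member of $S$.
\end{lemma}

\begin{proof}
Let $C$ be any $1$-factorization of $K_{2k}$; one exists by
Lemmas~\ref{lem:avoid} and~\ref{lem:extend}. Let $C^\sigma$ be its image
under a uniformly random permutation $\sigma$ of the vertices. Each of the
$2k-1$ members of $C$ is sent to a uniformly random perfect matching, so
the expected value of $|C^\sigma\cap S|$ is
\[
(2k-1)\,\frac{|S|}{(2k-1)!!}=\frac{|S|}{(2k-3)!!}.
\]
The members of $C^\sigma$ are pairwise disjoint, so
$|C^\sigma\cap S|\le1$ for every $\sigma$. This gives the bound. If
equality holds, then $|C^\sigma\cap S|=1$ for every $\sigma$, including
the identity.
\end{proof}

\section{The largest intersecting sets}

We come to the main step. From three members of $S$ with no common edge,
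we build a $1$-factorization in which every factor is disjoint from one of
the three.

\begin{lemma}\label{lem:three}
Let $S$ be an intersecting set of $(2k-3)!!$ perfect matchings of
$K_{2k}$. Then any three members of $S$ have a common edge.
\end{lemma}

\begin{proof}
Suppose that $M,N,P\in S$ have no common edge. Since $S$ is intersecting,
these three matchings are distinct.

If $k=3$, choose $e\in M\cap N$, $f\in M\cap P$ and $g\in N\cap P$. These
edges are distinct and any two of them lie in a matching, so $\{e,f,g\}$
is a perfect matching. It shares two edges with $M$ and two with $N$,
which gives the contradiction $M=N$.

Now let $k\ge4$. We have $M\cap N\subseteq M\setminus P$, where the first
set has at most $k-2$ edges and the second has at least two. So there is a
set $A$ with
\[
M\cap N\subseteq A\subseteq M\setminus P,\qquad 2\le|A|\le k-2.
\]
Put $B=M\setminus A$. Then $A$ is disjoint from $P$, and $B$ is disjoint
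from $N$, and each covers at least four vertices. By
Lemma~\ref{lem:avoid}, the vertices covered by $A$ have a perfect matching
$A'$ that is disjoint from $M$ and $N$. Likewise, the vertices covered by
$B$ have a perfect matching $B'$ that is disjoint from $M$ and $P$.

By Lemma~\ref{lem:extend}, some $1$-factorization contains the disjoint
perfect matchings $M=A\cup B$ and $A'\cup B'$. Replace these two factors
by
\[
A'\cup B \qquad\text{and}\qquad A\cup B'.
\]
These are perfect matchings that partition the same set of edges, so the
result is again a $1$-factorization. In it, $A'\cup B$ is disjoint from
$N$, the factor $A\cup B'$ is disjoint from $P$, and every other factor is
disjoint from $M$. Thus none of its factors lies in $S$, which contradicts
Lemma~\ref{lem:bound}.
\end{proof}

To finish, we show that a smallest intersection of two members lies in
every member. The step of completing a partial matching so that it avoids
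a given one is also used in the certificate arguments
of~\cite{CDFL,DFLLV}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:bound} gives the bound, and the sets $S_e$ attain it.
Suppose that $S$ is intersecting and $|S|=(2k-3)!!$. Choose $M,N\in S$ so
that $T=M\cap N$ is as small as possible. Since $S$ has more than one
member, $1\le|T|\le k-2$.

Let $P\in S$. At least four vertices are not covered by $T$, so by
Lemma~\ref{lem:avoid} we can extend $T$ to a perfect matching $Q$ without
adding any edge of $P$. By Lemma~\ref{lem:three}, every member of $S$
contains an edge of $T$. Hence $S\cup\{Q\}$ is intersecting, and $Q\in S$
because $S$ has maximum size. The choice of $T$ now gives
\[
|T|\le|Q\cap P|=|T\cap P|,
\]
so $T\subseteq P$. Therefore $S\subseteq S_e$ for any edge $e\in T$. The
two sets have the same size, and so $S=S_e$.
\end{proof}

\end{document}
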